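\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zb}{\overline{z}}
\newcommand{\dom}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Boundary varieties and the $\dbar$-Neumann spectrum]{Analytic varieties in the boundary and the spectrum of the $\dbar$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much compactness of the $\dbar$-Neumann operator is compatible with an analytic variety in the boundary. If the boundary of a $C^2$-smooth bounded pseudoconvex domain in $\C^n$ contains a $q$-dimensional variety, then the $j$-th eigenvalue of the complex Laplacian on $(0,q)$-forms is $O(\log j)$. For $q\le n-2$ this is optimal. In fact, every smooth bounded pseudoconvex domain is a hyperplane section of one whose $\dbar$-Neumann operators are compact, with eigenvalues above any prescribed $o(\log j)$. For $q=n-1$ we find the sharp lower bound for the essential norm, and we compute the essential norm on worm domains.
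\end{abstract}
\maketitle

Let $\D\subset\C^n$, $n\ge2$, be a bounded pseudoconvex domain with boundary $b\D$, and let $1\le q\le n$. We write $\dom_q$ for the space of square integrable $(0,q)$-forms in the domains of both $\dbar$ and $\dbar^*$, and we set
\[Q(u)=\|\dbar u\|^2+\|\dbar^*u\|^2,\qquad u\in\dom_q.\]
The self-adjoint operator associated with $Q$ is the complex Laplacian $\Box_q$. Its bounded inverse $N_q$ is the $\dbar$-Neumann operator. Our general reference is \cite{Str}.

The size of $N_q$ is recorded by the min-max values
\[\lambda_j(\Box_q)=\inf_{E\subset\dom_q,\ \dim E=j}\ \sup_{0\ne u\in E}\frac{Q(u)}{\|u\|^2},\qquad j\ge1.\]
The number $1/\lambda_j(\Box_q)$ is the distance from $N_q$ to the operators of rank less than $j$. As $j\to\infty$ it decreases to the essential norm $\|N_q\|_e$, the distance from $N_q$ to the compact operators. When $N_q$ is compact, the $\lambda_j(\Box_q)$ are the eigenvalues of $\Box_q$.

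On a convex domain, $N_q$ is compact exactly when $b\D$ contains no $q$-dimensional analytic variety \cite{FS98}. On a smooth pseudoconvex domain in $\C^2$, a disc in the boundary rules out compactness, and the corresponding question in higher dimensions goes back to Fu and Straube \cite{FS01}. \c{S}ahuto\u{g}lu and Straube \cite{SS} proved noncompactness when the Levi form is nondegenerate transversally to the variety. In $\C^3$, Dall'Ara \cite{Dal} weakened this to a finite type hypothesis. \v{C}u\v{c}kovi\'c and \c{S}ahuto\u{g}lu \cite{CS} began the quantitative study of the obstruction, with lower bounds for $\|N_q\|_e$ on convex domains and worm domains. Recently, Wang, Yuan, and Zhang \cite{WYZ} answered the question of Fu and Straube in the negative. They constructed a smooth Reinhardt domain in $\C^3$ that has a disc in its boundary and compact $N_1$.

So a variety need not force a positive essential norm, and one has to ask what it does force. Discs are known to exclude subelliptic estimates \cite{Cat81}. On the spectral side, Fu \cite{Fu} showed that polynomial growth of the eigenvalues bounds the order of contact of complex hypersurfaces with $b\D$, but this does not concern varieties of higher codimension. Our aim is to give the optimal spectral form of the obstruction in every dimension and codimension, with no assumption in the transversal directions.

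The next section contains the statements. Theorem \ref{ThmLog} is a logarithmic bound for the eigenvalues, Theorem \ref{ThmSlice} shows that it cannot be improved, and Theorem \ref{ThmEss} treats codimension one. We then apply these results to worm domains. The proofs are collected in the last section.

\section*{The Main Results}

Throughout, smooth means $C^\infty$. A variety in $b\D$ is an analytic subset of an open set in $\C^n$ that is contained in $b\D$.

\begin{theorem}\label{ThmLog}
Let $\D\subset\C^n$ be a bounded pseudoconvex domain with $C^2$ boundary, and let $1\le q\le n-1$. If $b\D$ contains a variety of dimension at least $q$, then there is a constant $C$ such that
\[\lambda_j(\Box_q)\le C\log j\qquad\text{for all }j\ge2.\]
\end{theorem}

Thus $N_q$ stays at distance at least $1/(C\log j)$ from the operators of rank less than $j$. In particular, if $e^{-t\Box_q}$ is of trace class for every $t>0$, then $b\D$ contains no $q$-dimensional variety.

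The next theorem shows that in higher codimension nothing more can be said, whatever the geometry along the variety.

\begin{theorem}\label{ThmSlice}
Let $D\subset\C^{n-1}$ be any smooth bounded pseudoconvex domain.
\begin{itemize}
\item[i.] For every positive sequence $\ep_j\to0$ there is a smooth bounded pseudoconvex domain $\D\subset\C^n$ with $\D\cap\{z_n=0\}=D\times\{0\}$ such that, for $1\le q\le n$, the operator $N_q$ is compact and
\[\lambda_j(\Box_q)\ge\ep_j\log j\qquad\text{for all large }j.\]
\item[ii.] For every integer $k\ge2$ there is a bounded pseudoconvex domain with $C^k$ boundary and the same section such that $\lambda_j(\Box_q)\ge c\log j$ for some $c>0$ and all $j$ and $q$.
\end{itemize}
\end{theorem}

Taking for $D$ a smooth convex domain with an $(n-2)$-dimensional complex ball in its boundary, we obtain the following.

\begin{corollary}\label{CorSharp}
Let $1\le q\le n-2$. For every $k\ge2$ there is a $C^k$-smooth bounded pseudoconvex domain in $\C^n$ with a $q$-dimensional variety in its boundary and $\lambda_j(\Box_q)\asymp\log j$. For smooth domains, $\log j$ cannot be replaced in Theorem \ref{ThmLog} by any fixed sequence that is $o(\log j)$.
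\end{corollary}

We do not know whether a single $C^\infty$ domain can attain the rate $\log j$.

In codimension one the eigenvalues are bounded, and we can identify the best bound. For a complex submanifold $V$ of an open set in $\C^n$, with the induced metric, let
\[\Lambda(V)=\inf\left\{\frac{\int_V|\nabla\chi|^2}{\int_V\chi^2}:0\ne\chi\in C_0^\infty(V,\mathbb R)\right\}\]
be the bottom of its Dirichlet spectrum.

\begin{theorem}\label{ThmEss}
Let $\D\subset\C^n$ be a smooth bounded pseudoconvex domain.
\begin{itemize}
\item[i.] If $V\subset b\D$ is an $(n-1)$-dimensional complex manifold, then $\|N_{n-1}\|_e\ge4/\Lambda(V)$.
\item[ii.] Let $1\le q\le n-1$, and let $V$ be a smoothly bounded, relatively compact open subset of a $q$-dimensional complex submanifold $Y$ of an open set in $\C^n$. If every point of $b\D\setminus\overline V$ is of finite D'Angelo type, then $\|N_q\|_e\le4/\Lambda(V)$.
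\end{itemize}
In particular, if $V$ satisfies both hypotheses, then $\|N_{n-1}\|_e=4/\Lambda(V)$.
\end{theorem}

\begin{remark}
On smooth domains, part i. improves the torsional rigidity bound of \cite[Theorem 1, iii.]{CS} and removes the convexity assumption. Indeed, the constant $\alpha_V$ of that paper satisfies $\alpha_V^2\le4\operatorname{vol}(V)/\Lambda(V)$ by the Cauchy--Schwarz inequality. The bound passes to lower degrees because $\lambda_j(\Box_q)\le\lambda_{nj}(\Box_{q+1})$ \cite[Section 2]{Fu}.
\end{remark}

\section*{Application to Worm Domains}

Let $\beta>0$ and $r>1$. Let $\varphi\ge0$ be a smooth function on $\mathbb R$ that vanishes exactly on $[0,2\log r]$, and assume that $\{\varphi\le1\}$ is a compact interval on which $\varphi$ is convex. The worm domain
\[\D_{\beta,r}=\left\{(z_1,z_2)\in\C\times\C^*:\left|z_1-e^{2i\beta\log|z_2|}\right|^2+\varphi(\log|z_2|^2)<1\right\}\]
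is smooth and bounded, and its boundary contains $\{0\}\times A_r$, where $A_r=\{1<|z_2|<r\}$. This class includes the versions of the Diederich--Forn\ae ss domains \cite{DFworm} studied in \cite{BS,CS}.

These domains are strictly pseudoconvex off $\{0\}\times\overline{A_r}$. To recall why, note that
\[\left|z_1z_2^{-i\beta}\right|^2-2\re\left(z_1z_2^{-2i\beta}\right)+e^{2\beta\arg z_2}\varphi(\log|z_2|^2)\]
is a local plurisubharmonic defining function. It is strictly plurisubharmonic at the boundary points where $\varphi>0$. Where $\varphi=0$, a Levi null vector is annihilated by the differentials of $z_1z_2^{-i\beta}$ and $z_1z_2^{-2i\beta}$, and these are independent if $z_1\ne0$. Hence Theorem \ref{ThmEss} applies.

\begin{corollary}\label{CorWorm}
On $\D_{\beta,r}$ we have $\|N_1\|_e=4/\Lambda(A_r)=4/k_r^2$, where $k_r$ is the least positive root of the Bessel equation $J_0(k)Y_0(kr)=J_0(kr)Y_0(k)$.
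\end{corollary}

The lower bound in \cite[Theorem 2]{CS} depends on the winding and tends to zero as $\beta\to\infty$. The essential norm itself does not depend on $\beta$.

On the other hand, by Theorem \ref{ThmSlice} each $\D_{\beta,r}$ is a hyperplane section of a smooth domain in $\C^3$ on which every $N_q$ is compact, and hence globally regular \cite{KN}. So neither the positive essential norm nor the irregularity of a worm \cite{Bar,Chr} has to be inherited by the ambient domain.

\section*{Proofs}

We use the norm in which the forms $d\zb_J$ are orthonormal. Let $\iota_k$ be the pointwise adjoint of $d\zb_k\wedge$. For a function $a$ we put
\[\iota_{\partial a}u=\sum_ka_{z_k}\iota_ku,\qquad H_a(u)=\sum_{k,l}a_{z_k\zb_l}\langle\iota_ku,\iota_lu\rangle.\]
We also write $H_a(X)$ for the complex Hessian of $a$ on a $(1,0)$-vector $X$. If $a$ is real and $u$ is a $(0,q)$-form, then $H_a(u)$ is at least $|u|^2$ times the sum of the $q$ smallest eigenvalues of the Hessian. Multiplication by $a\in C^1(\Dc)$ preserves the domain of $\dbar^*$, and $\dbar^*(au)=a\dbar^*u-\iota_{\partial a}u$.

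We need two standard facts for pseudoconvex domains with $C^2$ boundary \cite[Propositions 2.3 and 2.4]{Str}. First, the forms in $\dom_q$ that are $C^1$ on $\Dc$ are dense for the norm $Q^{1/2}$. Second, for $0\le a\in C^2(\Dc)$ and $u\in\dom_q$, the twisted Morrey--Kohn--H\"ormander formula gives
\begin{equation}\label{EqTwist}
\|\sqrt a\,\dbar u\|^2+\|\sqrt a\,\dbar^*u\|^2\ge\sum_k\left\|\sqrt a\,\frac{\partial u}{\partial\zb_k}\right\|^2-\int_\D H_a(u)+2\re\langle\iota_{\partial a}u,\dbar^*u\rangle.
\end{equation}
Taking $a=1$, and then $a=1-e^b$ with $b\le0$ in $C^2(\Dc)$, we get
\begin{equation}\label{EqBasic}
\sum_k\left\|\frac{\partial u}{\partial\zb_k}\right\|^2\le Q(u),\qquad\int_\D e^bH_b(u)\le Q(u).
\end{equation}

The first lemma is the main new tool. It compares $\Box_q$ with the Laplacian for a Gaussian weight of the sign opposite to H\"ormander's. The cost is the Hessian of the weight, and not the square of its gradient. This is what produces $\log j$ rather than $(\log j)^2$. The counting step is of Berezin--Lieb type.

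Write $z=(z',z'')\in\C^q\times\C^{n-q}$. For $\tau>0$, a subscript $\tau$ refers to the measure $e^{\tau|z'|^2}dV$, and $Q_\tau(v)=\|\dbar v\|_\tau^2+\|\dbar_\tau^*v\|_\tau^2$. The domain of $Q_\tau$ is again $\dom_q$.

\begin{lemma}\label{LemGauss}
If $Q_\tau(v)\le\|v\|_\tau^2$ on a $2j$-dimensional subspace of $\dom_q$, then $\lambda_j(\Box_q)\le2(1+q\tau)$.
\end{lemma}

\begin{proof}
Let $E=e^{\tau|z'|^2}$ and $F_\alpha=\tau^{|\alpha|/2}(z')^\alpha/\sqrt{\alpha!}$ for multi-indices $\alpha$ of length $q$. Then $\sum_\alpha F_\alpha(z)\overline{F_\alpha(w)}=e^{\tau z'\cdot\overline w'}$. Differentiating this identity shows that, at each point, the $q+1$ sequences
\[(F_\alpha)_\alpha\quad\text{and}\quad\left(\frac{\partial F_\alpha}{\partial z_k}-\tau\zb_kF_\alpha\right)_\alpha,\quad1\le k\le q,\]
are mutually orthogonal in $\ell^2$. The first has squared length $E$ and the others have squared length $\tau E$.

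Since $\dbar_\tau^*v=\dbar^*v-\tau\sum_{k\le q}\zb_k\iota_kv$, we have $\dbar(F_\alpha v)=F_\alpha\dbar v$ and
\[\dbar^*(F_\alpha v)=F_\alpha\dbar_\tau^*v-\sum_{k\le q}\left(\frac{\partial F_\alpha}{\partial z_k}-\tau\zb_kF_\alpha\right)\iota_kv.\]
Therefore
\begin{equation}\label{EqFock}
\sum_\alpha\|F_\alpha v\|^2=\|v\|_\tau^2,\qquad\sum_\alpha Q(F_\alpha v)=Q_\tau(v)+\tau\sum_{k\le q}\|\iota_kv\|_\tau^2.
\end{equation}

Let $\lambda=2(1+q\tau)$, and let $\Pi$ be the spectral projection of $\Box_q$ for $[0,\lambda]$. Let $v_1,\dots,v_{2j}$ be a basis of the given subspace that is orthonormal for $\langle\cdot,\cdot\rangle_\tau$. By \eqref{EqFock},
\[\sum_\alpha\|(I-\Pi)F_\alpha v_i\|^2\le\frac1\lambda\sum_\alpha Q(F_\alpha v_i)\le\frac12.\]
Hence $\sum_{i,\alpha}\|\Pi F_\alpha v_i\|^2\ge j$. On the other hand, if $\|f\|=1$, Bessel's inequality gives
\[\sum_{\alpha,i}|\langle F_\alpha v_i,f\rangle|^2=\sum_{\alpha,i}\left|\langle v_i,\overline{F_\alpha}f/E\rangle_\tau\right|^2\le\sum_\alpha\int_\D\frac{|F_\alpha|^2}{E}|f|^2=1.\]
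Summing over an orthonormal basis of the range of $\Pi$, we find that $\Pi$ has rank at least $j$. Thus $\lambda_j(\Box_q)\le\lambda$.
\end{proof}

The next lemma provides many translates of the variety. It rests on the pluriharmonicity of the argument of the normal along a complex manifold in the boundary. This fact is known for smooth boundaries (see \cite{BF,SS}), and we include a proof that works for $C^2$ boundaries. Let $e_n=(0,\dots,0,1)$.

\begin{lemma}\label{LemTranslate}
Under the hypotheses of Theorem \ref{ThmLog}, after a translation and a unitary map, there are $s>0$, $A\ge1$, a holomorphic map $\gamma(\zeta)=(\zeta,g(\zeta))$ into $b\D$, and a holomorphic function $h$, both defined for $\zeta\in\C^q$ with $|\zeta|<2s$, with the following properties. We have $\gamma(0)=0$ and $h(0)=1$. For all small $\delta>0$, all $|\zeta|\le s$, and all real $y$ with $|y|\le\sqrt\delta$, the points
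\[\gamma(\zeta)+h(\zeta)(\mp A\delta+iy)e_n\]
are at distance at least $2\delta$ from $b\D$. They lie inside $\D$ for the upper sign and outside for the lower sign.
\end{lemma}

\begin{proof}
Let $\rho$ be the signed distance to $b\D$, negative in $\D$. The regular part of the variety contains a $q$-dimensional complex manifold. We may assume that it passes through $0$, that its tangent space there is $\C^q\times\{0\}$, and that the outer normal at $0$ is $e_n$. Write it as a graph $\gamma$ over $|\zeta|<2s$, with $s$ so small that $\nu=2\rho_{z_n}\circ\gamma$ satisfies $|\nu-1|<1/2$. Then $\theta=\arg\nu$ is $C^1$, $|\theta|<\pi/6$, and
\begin{equation}\label{EqTaylor}
\rho(\gamma(\zeta)+te_n)=\re(\nu(\zeta)t)+O(|t|^2),\qquad t\in\C.
\end{equation}

We claim that $\theta$ is pluriharmonic. Let $\Delta$ be a closed affine disc in $\{|\zeta|<2s\}$. Since $\theta$ is $C^1$, there is a function $G$, continuous on $\Delta$ and holomorphic inside, with $\im G=\theta$ on $b\Delta$. Put $\theta_0=\theta-\im G$, so that $|\theta_0|\le\pi/3$ on $\Delta$ and $\theta_0=0$ on $b\Delta$. For $|y|\le\ep$ consider the analytic discs
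\[\Gamma_y(\zeta)=\gamma(\zeta)+e^{-G(\zeta)}(-B\ep^2+iy)e_n,\qquad\zeta\in\Delta.\]
By \eqref{EqTaylor},
\[\rho\circ\Gamma_y=-|\nu e^{-G}|\left(B\ep^2\cos\theta_0+y\sin\theta_0\right)+O(\ep^2+B^2\ep^4).\]
Fix $B$ large and let $\ep$ be small. Then $\Gamma_0(\Delta)\subset\D$, and $\Gamma_y(b\Delta)\subset\D$ for all $|y|\le\ep$. By the continuity principle, $\Gamma_y(\Delta)\subset\D$ for all $|y|\le\ep$. Taking $y=\pm\ep$, dividing by $\ep$, and letting $\ep\to0$, we get $\sin\theta_0=0$. So $\theta$ is harmonic on $\Delta$, which proves the claim.

Now choose $G$ holomorphic on $\{|\zeta|<2s\}$ with $\im G=\theta$ and $G(0)=0$, and let $h=e^{-G}$. Then $\nu h$ is positive and bounded below for $|\zeta|\le s$. By \eqref{EqTaylor}, the value of $\rho$ at the points in the statement is $\mp\nu hA\delta+O(\delta+A^2\delta^2)$. It remains to take $A$ large and $\delta\le A^{-2}$ small.
\end{proof}

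In the following proof we integrate over translates of the variety, as in \cite{Cat81,FS98,CS}. These arguments usually need precise control of the domain transversally to the variety. Lemma \ref{LemGauss} lets us lose any fixed power of $\delta$ instead.

\begin{proof}[Proof of Theorem \ref{ThmLog}]
It is enough to consider large $j$. We use the notation of Lemma \ref{LemTranslate}, and $C$ denotes constants independent of $j$ and $\tau$. Put
\[\delta=(16Aj)^{-2},\qquad w_k=-A\delta+8iA\delta k,\quad1\le k\le2j.\]
Then $|\im w_k|\le\sqrt\delta$.

\emph{Step 1: interpolation.} On the $z_n$-axis consider
\[f_k(z_n)=\left(\frac{2A\delta}{z_n+\overline{w_k}}\right)^2.\]
By Lemma \ref{LemTranslate}, the pole is at distance at least $2\delta$ from $\D$. So $|f_k|\le A^2$ on the part of the axis in $\D$. Moreover, $f_k(w_l)=(1-4i(l-k))^{-2}$, and $\sum_{m\ne0}(1+16m^2)^{-1}<1/2$. By Schur's test, the matrix $(f_k(w_l))$ is within $1/2$ of the identity in norm.

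Hence for each $c\in\C^{2j}$ some linear combination of the $f_k$ takes the value $c_l$ at $w_l$ for all $l$, and is bounded by $C\sqrt j\,|c|$. The Ohsawa--Takegoshi theorem \cite{OT} extends square integrable holomorphic functions from a hyperplane section of a bounded pseudoconvex domain, with a norm bound depending only on the diameter. Applying it $n-1$ times, we obtain a holomorphic function $f$ on $\D$ with
\begin{equation}\label{EqInterp}
f(w_ke_n)=c_k\quad(1\le k\le2j),\qquad\|f\|\le C\sqrt j\,|c|.
\end{equation}

\emph{Step 2: functionals.} For $|\zeta|<s$ and $\xi\in\C^{n-q}$ with $|\xi|<\delta$, let
\[\Psi_k(\zeta,\xi)=\gamma(\zeta)+h(\zeta)w_ke_n+(0,\xi).\]
By Lemma \ref{LemTranslate}, $\Psi_k$ maps into $\D$. It is injective and holomorphic, its Jacobian determinant is $1$, its derivative is bounded uniformly in $j$ and $k$, and its first $q$ components are $\zeta$.

Fix $\eta\in C_0^\infty(\{|\zeta|<s\})$ with $\eta=1$ for $|\zeta|\le s/2$. Let $\phi_\delta(\xi)=\delta^{-2(n-q)}\phi(\xi/\delta)$, where $\phi$ is a smooth radial function with integral $1$ and compact support in the unit ball. For $u\in L^2_{(0,q)}(\D)$ define
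\[L_k(u)=\int\eta(\zeta)\phi_\delta(\xi)\,(\Psi_k^*u)_{1\dots q}\,dV(\zeta,\xi),\]
where the subscript selects the coefficient of $d\overline\zeta_1\wedge\dots\wedge d\overline\zeta_q$.

If $u=\dbar w$ with $w\in L^2_{(0,q-1)}(\D)$, this coefficient is a signed sum of $\overline\zeta$-derivatives of coefficients of $\Psi_k^*w$. We integrate by parts. The derivatives fall on $\eta$, and they vanish for $|\zeta|\le s/2$. Since $\|\phi_\delta\|=C\delta^{-(n-q)}$, we get
\begin{equation}\label{EqStokes}
|L_k(\dbar w)|\le C\delta^{-(n-q)}e^{-\tau s^2/8}\|w\|_\tau.
\end{equation}

\emph{Step 3: test forms.} Let $Z$ be the closed subspace of $\dbar$-closed forms in $L^2_{(0,q)}(\D)$. For $c\in\C^{2j}$ let $v_c\in Z$ be determined by
\[\langle u,v_c\rangle_\tau=\sum_k\overline{c_k}L_k(u),\qquad u\in Z.\]
The map $c\mapsto v_c$ is linear. By \eqref{EqStokes}, $v_c\in\dom_q$ and
\begin{equation}\label{EqUpper}
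Q_\tau(v_c)^{1/2}=\|\dbar_\tau^*v_c\|_\tau\le C\sqrt j\,\delta^{-(n-q)}e^{-\tau s^2/8}|c|.
\end{equation}

For a lower bound on $\|v_c\|_\tau$, fix a smooth radial function $\chi$ on $\C^q$ with integral $1$ and support in $\{|\zeta|\le s/4\}$. With $f$ as in \eqref{EqInterp}, the form
\[u=\chi(z')f(z)\,d\zb_1\wedge\dots\wedge d\zb_q\]
belongs to $Z$, and $\|u\|_\tau\le C\sqrt j\,e^{\tau s^2/32}|c|$. The mean value property of $f\circ\Psi_k$ gives $L_k(u)=f(w_ke_n)=c_k$. So $\langle u,v_c\rangle_\tau=|c|^2$, and
\begin{equation}\label{EqLower}
\|v_c\|_\tau\ge C^{-1}j^{-1/2}e^{-\tau s^2/32}|c|.
\end{equation}

Thus the forms $v_c$ fill a $2j$-dimensional space. Since $j\le\delta^{-1/2}$, the estimates \eqref{EqUpper} and \eqref{EqLower} give
\[Q_\tau(v_c)^{1/2}\le C\delta^{-n}e^{-3\tau s^2/32}\|v_c\|_\tau.\]
Take $\tau=32ns^{-2}\log(1/\delta)$. The factor on the right becomes $C\delta^{2n}$, which is at most $1$ for large $j$. Lemma \ref{LemGauss} now yields
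\[\lambda_j(\Box_q)\le2+128nq\,s^{-2}\log(16Aj).\qedhere\]
\end{proof}

We turn to Theorem \ref{ThmSlice}. Two ideas come from \cite{WYZ}: to make the boundary flat in one extra variable, at a rate that varies with the other variables, and to recover the estimate near the axis by a one-variable inequality. The construction below carries this out over an arbitrary domain and at the optimal rate. We now denote the points of $\C^n$ by $(z,w)\in\C^{n-1}\times\C$.

By the theorem of Diederich and Forn\ae ss \cite{DF}, there are $\eta\in(0,1)$ and a smooth defining function $\rho_D$, on a bounded neighborhood $U$ of $\overline D$, such that $-(-\rho_D)^\eta$ is plurisubharmonic on $D$. Equivalently, $\ell=-\log(-\rho_D)$ satisfies
\begin{equation}\label{EqDF}
H_\ell(X)\ge\eta|X\ell|^2.
\end{equation}
Let $a(z)=1+|z|^2$ and fix $\kappa\ge8/\eta$. Multiplying $\rho_D$ by a small constant, we may assume that $\ell\ge\kappa$ on $D$.

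Let $S$ be a smooth function on $\mathbb R$ with $S=0$ on $(-\infty,0]$, $S=1$ on $[1,\infty)$, and $0\le S'\le2$. For part i., choose $y_1\ge1$ and $y_{m+1}\ge y_m+1$ such that
\begin{equation}\label{EqSparse}
\ep_j\le(\kappa+m)^{-2}\quad\text{whenever }\log j\ge y_m.
\end{equation}
Define $\omega$ by $\omega(0)=0$ and
\[\omega'(y)=\kappa+\sum_{m\ge1}S(y-y_m).\]
For part ii., we require in addition that $2\kappa>k\sup_Ua$, and we take $\omega(y)=\kappa y$.

In both cases let $\mu=\omega^{-1}$. This function is concave, with $\mu(0)=0$, $\mu(\kappa)=1$, and $\mu(x)\to\infty$ as $x\to\infty$. Also
\[0<\mu'\le\frac1\kappa\le\frac\eta8,\qquad\mu''=-(\omega''\circ\mu)(\mu')^3\ge-\frac\eta2\mu'.\]
Set
\[\psi=a\,\mu(\ell)\ge1,\qquad\sigma=|w|^2e^{\psi(z)},\qquad\D=\{(z,w):z\in D,\ \sigma<1\}.\]
Clearly $\D$ is a bounded domain whose section by $\{w=0\}$ is $D$.

\begin{lemma}\label{LemDomain}
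The domain $\D$ is pseudoconvex. Its boundary is smooth in case i. and $C^k$ in case ii. There is $c>0$ such that $H_\sigma(X)\ge c\,\sigma\psi|X|^2$ on $\D$.
\end{lemma}

\begin{proof}
Let $X\in\C^{n-1}$. We evaluate $\mu$ and its derivatives at $\ell$. Using \eqref{EqDF} and $|Xa|\le\sqrt a\,|X|$, we get
\begin{align*}
H_\psi(X)&=a\left(\mu'H_\ell(X)+\mu''|X\ell|^2\right)+2\mu'\re\left(X\ell\,\overline{Xa}\right)+\mu|X|^2\\
&\ge\frac\eta4a\mu'|X\ell|^2+\left(\mu-\frac4\eta\mu'\right)|X|^2\ \ge\ \frac\eta4a\mu'|X\ell|^2+\frac\mu2|X|^2.
\end{align*}
Since $|X\psi|\le a\mu'|X\ell|+\mu\sqrt a\,|X|$ and $a$ is bounded, it follows that
\begin{equation}\label{EqPsi}
H_\psi(X)\ge c\psi|X|^2,\qquad|X\psi|^2\le C\psi H_\psi(X).
\end{equation}
In particular $\psi$ is plurisubharmonic, so the Hartogs domain $\D$ is pseudoconvex.

For $\widetilde X=(X,X_n)\in\C^n$ we have
\[H_\sigma(\widetilde X)=\sigma H_\psi(X)+e^\psi|X_n+wX\psi|^2.\]
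By \eqref{EqPsi}, this dominates $c\sigma\psi|X|^2$, and
\[e^\psi|X_n|^2\le2e^\psi|X_n+wX\psi|^2+2\sigma|X\psi|^2\le C\psi H_\sigma(\widetilde X).\]
As $e^\psi\ge\psi^2$ and $\sigma<1$, the lower bound for $H_\sigma$ follows.

Finally, put $t=-\log|w|^2/a(z)$. The inequality $\sigma<1$ means $\mu(\ell)<t$. So $\D$ is the subset of $U\times\C$ where
\[\rho(z,w)=\rho_D(z)+e^{-\omega(t)}\]
is negative, the last term being $0$ when $w=0$. We have $\omega'(y)\le\kappa+y$ for $y\ge0$, and each higher derivative of $\omega$ is bounded. Hence for small $w\ne0$ the derivatives of $e^{-\omega(t)}$ of order $m$ are
\[O\left(e^{-\omega(t)}|w|^{-m}\left|\log|w|\right|^{2m}\right).\]
In case i. we have $\omega(y)/y\to\infty$, so these tend to $0$ as $w\to0$ for every $m$. In case ii. they do so for $m\le k$. Thus $\rho$ has the stated regularity. On its zero set, $d\rho=d\rho_D\ne0$ when $w=0$, and $\partial\rho/\partial|w|>0$ when $w\ne0$. So $\rho$ is a defining function.
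\end{proof}

\begin{lemma}\label{LemMass}
For $T\ge2$ let $K_T=\{(z,w)\in\D:\psi\le T,\ \sigma\le1-1/T\}$. There are constants $c,C_1>0$ such that $\operatorname{dist}(K_T,b\D)\ge ce^{-2\omega(T)}$ and
\[\int_{\D\setminus K_T}|u|^2\le\frac{C_1}{T}Q(u),\qquad u\in\dom_q,\ 1\le q\le n.\]
\end{lemma}

\begin{proof}
On $K_T$ we have $\ell\le\omega(T)$ and
\[t=\mu(\ell)-\frac{\log\sigma}{a}\ge\mu(\ell)+\frac cT.\]
Since $\omega'\ge1$, this gives $\omega(t)\ge\ell+c/T$. Therefore
\[-\rho\ge e^{-\ell}(1-e^{-c/T})\ge ce^{-2\omega(T)},\]
which proves the first statement.

The function $\sigma$ is smooth near every point of $\Dc$ outside $\Sigma=bD\times\{0\}$. The manifold $\Sigma$ has real codimension three. So cutting off at distance $\ep$ from $\Sigma$ changes a form that is $C^1$ on $\Dc$ by $O(\sqrt\ep)$ in the norm $Q^{1/2}$. We may therefore assume that $u$ is $C^1$ on $\Dc$ and vanishes near $\Sigma$. Then \eqref{EqBasic} applies to functions $b\le0$ that are smooth only off $\Sigma$, because we can cut them off outside the support of $u$.

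Taking $b=\sigma-1$ and using Lemma \ref{LemDomain}, we get
\begin{equation}\label{EqSigma}
\int_\D\sigma\psi|u|^2\le CQ(u).
\end{equation}
To remove the factor $\sigma$, we use the following inequality on the disc $|w|<R$:
\[\int|f|^2\le C\int\frac{|w|^2}{R^2}|f|^2+CR^2\int\left|\frac{\partial f}{\partial\overline w}\right|^2.\]
It follows from the Poincar\'e inequality $\|\chi f\|\le CR\|\partial(\chi f)/\partial\overline w\|$, where $\chi$ is a cutoff equal to $1$ on $|w|\le R/2$. We apply it on each fiber, with $R^2=e^{-\psi(z)}$, multiply by $\psi(z)$, and integrate in $z$. Since $\psi e^{-\psi}\le1$, the estimates \eqref{EqSigma} and \eqref{EqBasic} give $\int_\D\psi|u|^2\le CQ(u)$. This handles the set $\{\psi>T\}$.

Next take $b=e^{T(\sigma-1)}-1$. This function is plurisubharmonic, with values in $(-1,0]$. On $\{\sigma>1-1/T\}$ it satisfies $H_b(X)\ge Te^{-1}H_\sigma(X)\ge cT|X|^2$. So \eqref{EqBasic} handles that set as well.
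\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSlice}]
Put $\lambda=2\lambda_j(\Box_q)$, and choose a $j$-dimensional space $E\subset\dom_q$ on which $Q(u)\le\lambda\|u\|^2$. Since $\lambda\ge2\lambda_1(\Box_q)>0$, there is a constant $C_2$, independent of $j$, such that $T=C_2\lambda$ satisfies $T\ge2$ and $C_1\lambda/T\le1/2$.

By Lemma \ref{LemMass} there is $\chi\in C_0^\infty(\D)$ with $0\le\chi\le1$, $\chi=1$ on $K_T$, and $|\nabla\chi|\le Ce^{2\omega(T)}$. For $u\in E$ the same lemma gives $\|\chi u\|^2\ge\|u\|^2/2$. Because $\chi u$ has compact support, \eqref{EqBasic} gives
\[\|\nabla(\chi u)\|^2=4\sum_k\left\|\frac{\partial(\chi u)}{\partial\zb_k}\right\|^2\le Ce^{4\omega(T)}\|\chi u\|^2.\]
We compare with the Dirichlet eigenvalues of a cube in $\mathbb R^{2n}$ containing $\D$, and obtain $j\le Ce^{4n\omega(T)}$. So $\log j\le5n\,\omega(T)$ for large $j$. By the concavity of $\mu$,
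\[\lambda_j(\Box_q)\ge c\,\mu(\log j)\qquad\text{for large }j.\]

In particular $\lambda_j(\Box_q)\to\infty$, so $N_q$ is compact. In case ii. we have $\mu(x)=x/\kappa$, and we are done. In case i., suppose that $y_m\le\log j\le y_{m+1}$. Since $\omega'\le\kappa+m$ on $[0,y_{m+1}]$, the choice \eqref{EqSparse} gives
\[\mu(\log j)\ge\frac{\log j}{\kappa+m}\ge(\kappa+m)\ep_j\log j.\]
As $m\to\infty$ with $j$, the proof is complete.
\end{proof}

It remains to prove Theorem \ref{ThmEss}. Recall that $1/\|N_q\|_e$ is the bottom of the essential spectrum of $\Box_q$. For the lower bound we use singular powers of a normal coordinate, as in \cite{CS}. We correct them so that the twisting of the normal along $V$ costs nothing in the limit.

\begin{proof}[Proof of Theorem \ref{ThmEss}, i.]
To a $(1,0)$-form $\gamma=\sum\gamma_kdz_k$ we associate the $(0,n-1)$-form
\[u=\sum_k\gamma_k\iota_k(d\zb_1\wedge\dots\wedge d\zb_n).\]
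Let $\rho$ be a defining function with $|\nabla\rho|=1$ on $b\D$. If $\gamma$ is smooth on $\Dc$ and $\partial\rho\wedge\gamma=0$ on $b\D$, then $u\in\dom_{n-1}$ and
\[\|u\|=\|\gamma\|,\qquad Q(u)=\|\dv\gamma\|^2+\|\partial\gamma\|^2,\qquad\text{where }\dv\gamma=\sum_k\frac{\partial\gamma_k}{\partial\zb_k}.\]

Fix a real function $0\ne\chi_0\in C_0^\infty(V)$. Locally $V$ is the zero set of a holomorphic function $h$ with $dh\ne0$, and $2\partial\rho$ is a nonzero smooth multiple of $dh$ along $V$. By a partition of unity we obtain a smooth function $w$, on a neighborhood $W\subset\C^n$ of the support of $\chi_0$, with two properties. Locally $w$ is a nonvanishing smooth multiple of $h$, and $\partial w=2\partial\rho$ along $V$. Hence
\[\dbar w=w\nu,\qquad\rho=\re w+R,\]
where $\nu=\sum\nu_kd\zb_k$ is smooth and $R$ is a combination of $w^2$, $|w|^2$, and $\overline w^2$ with smooth coefficients. Shrinking $W$, we may assume that $\re w\le|w|/2$ on $\Dc\cap W$.

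Put $\theta=2\partial\rho-2\rho\overline\nu=\sum\theta_kdz_k$, which equals $2\partial\rho$ on $b\D$. Since $\partial\overline w=\overline w\,\overline\nu$, we have $\partial R=O(|w|)\partial w+O(|w|^2)$. Thus
\[\theta=(1+O(|w|))\partial w-w\overline\nu+O(|w|^2),\]
and consequently
\begin{equation}\label{EqTheta}
\partial w\wedge\theta=-w\,\partial w\wedge\overline\nu+O(|w|^2),\qquad\partial\theta=-\partial w\wedge\overline\nu+O(|w|).
\end{equation}

Extend $\chi_0$ to a complex valued function $\chi\in C_0^\infty(W)$ such that
\begin{equation}\label{EqChi}
\sum_k\theta_k\frac{\partial\chi}{\partial\zb_k}+\chi\Big(\dv\theta-\sum_k\theta_k\nu_k\Big)=0\quad\text{on }V.
\end{equation}
This is possible because adding $f\rho$ to $\chi$ changes the left side by $f/2$ on $V$.

For $0<\ep<1$ let $F=(-w)^{\ep-1}$, with the principal branch, and let $\gamma_\ep=\chi F\theta$. Then $\partial F=(\ep-1)F\,\partial w/w$ and $\dbar F=(\ep-1)F\nu$. By \eqref{EqTheta}, the leading terms in $\partial(F\theta)$ cancel up to the factor $\ep$:
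\[\partial(F\theta)=-\ep F\,\partial w\wedge\overline\nu+O(|wF|).\]
Together with \eqref{EqChi}, this gives
\begin{equation}\label{EqGamma}
\partial\gamma_\ep=F\big(\partial\chi\wedge\theta+O(\ep+|w|)\big),\qquad\dv\gamma_\ep=F\cdot O(\ep+|w|).
\end{equation}

The form $u_\ep$ associated with $\gamma_\ep$ lies in $\dom_{n-1}$. Indeed, replace $F$ by $(\delta-w)^{\ep-1}$ with $\delta>0$. The resulting $(1,0)$-form is smooth on $\Dc$ and satisfies the boundary condition. It is bounded by $C|w|^{\ep-1}\in L^2$, uniformly in $\delta$, and so are its images under $\partial$ and $\dv$, because $\partial w\wedge\theta$ and $\dbar w$ are $O(|w|)$. Dominated convergence applies as $\delta\to0$.

Use $w$ and the nearest point of $V$ as coordinates near $V$. The volume element is then $1+O(|w|)$ times the product one, and $\D$ meets each circle $|w|=t$ in an angle $\pi+O(t)$. Hence, for continuous $f$ with compact support in $W$,
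\[\lim_{\ep\to0}\ep\int_\D f|F|^2=\frac\pi2\int_Vf.\]
Along $V$ the form $\theta$ is a unit conormal, so $|\partial\chi\wedge\theta|^2=|\nabla\chi_0|^2/4$ there. By \eqref{EqGamma},
\[\ep\|u_\ep\|^2\to\frac\pi2\int_V\chi_0^2,\qquad\ep Q(u_\ep)\to\frac\pi8\int_V|\nabla\chi_0|^2.\]
Moreover, $\sqrt\ep\,u_\ep\to0$ locally uniformly in $\D$, and hence weakly. So the bottom of the essential spectrum of $\Box_{n-1}$ is at most $\frac14\int_V|\nabla\chi_0|^2/\int_V\chi_0^2$. We finish by taking the infimum over $\chi_0$.
\end{proof}

For the upper bound we use a $\dbar$ version of Barta's inequality for the Dirichlet Laplacian. It is close to the weighted estimates in \cite{BC,Blo}.

\begin{lemma}\label{LemBarta}
Let $\D$ be smooth, bounded, and pseudoconvex, and let $g\in C^2(\Dc)$ be positive. If $u\in\dom_p$ and $\dbar u=0$, then
\[\|\dbar^*(gu)\|^2\ge-\int_\D gH_g(u).\]
\end{lemma}

\begin{proof}
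Let $X=\iota_{\partial g}u$, and apply \eqref{EqTwist} with $a=g^2$. Since $H_a(u)=2gH_g(u)+2|X|^2$ and $\iota_{\partial a}u=2gX$, we get
\[\frac12\|g\dbar^*u\|^2\ge-\int_\D gH_g(u)-\|X\|^2+2\re\langle X,g\dbar^*u\rangle.\]
Therefore
\[\|\dbar^*(gu)\|^2=\|g\dbar^*u-X\|^2\ge\frac12\|g\dbar^*u\|^2-\int_\D gH_g(u).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEss}, ii.]
Fix $0<\lambda<\Lambda(V)/4$. Since $V$ has smooth boundary, there is a smoothly bounded $V'$ with $\overline V\subset V'\Subset Y$ and $\Lambda(V')>4\lambda$. Let $g_0$ be a positive first Dirichlet eigenfunction on each component of $V'$, and extend it smoothly to a neighborhood of $\overline V$ in $\C^n$. The trace of its complex Hessian on the tangent space of $Y$ is $\Delta_Yg_0/4$, which is less than $-\lambda g_0$ on $\overline V$.

Let $d$ be the distance to $Y$, and put $g=g_0-Md^2$ near $\overline V$. Along $Y$, the complex Hessian of $d^2$ is the projection onto the normal space. So as $M\to\infty$, the sum of the $q$ smallest eigenvalues of $-H_g$ tends to $-\Delta_Yg_0/4$, uniformly on $\overline V$. Fix $M$ so that this sum exceeds $\lambda g$ near $\overline V$. The sum of the $q+1$ smallest eigenvalues then does so too. Extend $g$ from a smaller neighborhood to a positive smooth function on $\C^n$.

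By Lemma \ref{LemBarta}, there is $\chi\in C^\infty(\Dc)$, vanishing near $\overline V$, such that
\begin{equation}\label{EqEss}
\|\dbar^*(gu)\|^2\ge\lambda\|gu\|^2-\|\chi u\|^2
\end{equation}
for all $\dbar$-closed $u\in\dom_p$ and $p\in\{q,q+1\}$. At points of finite type a subelliptic estimate holds in every positive degree \cite{Cat87}. Together with interior ellipticity and Rellich's lemma, this shows that $u\mapsto\chi u$ is compact from $\dom_p$ to $L^2$.

The restriction of $\Box_q$ to $(\ker\dbar)^\perp$ is unitarily equivalent to the restriction of $\Box_{q+1}$ to $\ker\dbar$. So if $\lambda_*$ is in the essential spectrum of $\Box_q$, then for $p=q$ or $p=q+1$ there are $\dbar$-closed forms $v_k\in\dom_p$ with
\[\|v_k\|=1,\qquad v_k\to0\text{ weakly},\qquad\|\dbar^*v_k\|^2\to\lambda_*.\]

Let $u_k$ be the orthogonal projection of $v_k/g$ onto $\ker\dbar$ for the measure $g\,dV$. Then $gu_k-v_k$ is orthogonal to $\ker\dbar$ for the measure $dV$. Hence
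\[u_k\in\dom_p,\qquad\dbar^*(gu_k)=\dbar^*v_k,\qquad\|gu_k\|\ge\|v_k\|=1.\]
The sequence $u_k$ tends to zero weakly and is bounded in $\dom_p$, so $\|\chi u_k\|\to0$. Now \eqref{EqEss} gives $\lambda_*\ge\lambda$. Letting $\lambda\to\Lambda(V)/4$, we conclude that $\|N_q\|_e\le4/\Lambda(V)$.
\end{proof}

\end{document}
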